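\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Fact}{Fact}
\newtheorem{Claim}{Claim}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\herm}{^{\mathsf{H}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Convergence Time of Iterative Water-Filling in MIMO Multiple-Access Channels With Arbitrary Channel Matrices}
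\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the worst-case convergence time of iterative water-filling in a Gaussian MIMO multiple-access channel with $K$ users and $n$ receive antennas. First, the standard cyclic update order is analyzed. The gap to sum capacity after $t$ sweeps is shown to be at most $\min\{n\log K,\,3(K-1)n/(t+2)\}$ nats, for all channel matrices, noise covariances and power budgets. For every $n\geq 3$, matching constructions show that the worst gap after one sweep is $\Theta(n\log K)$, and that $\Theta(K/\epsilon)$ sweeps are needed in the worst case to reach a small gap of $\epsilon$ nats per receive antenna. Next, a random update order is analyzed. With the work of $O(1/\epsilon+\log\log K)$ sweeps, it reaches the same accuracy in expectation on every channel. Thus the factor $K$ is caused by the update order.
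\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} the uplink of a multiple-input multiple-output (MIMO) system, $K$ users transmit to one receiver with $n$ antennas. The sum capacity is found by maximizing a log-determinant over the transmit covariances of the users. For one user the solution is water-filling \cite{Telatar}. For several users, each optimal covariance is a water-filling response to the noise plus the signals of the other users \cite{ChengVerdu,Yu}. The \emph{iterative water-filling} algorithm of Yu, Rhee, Boyd and Cioffi \cite{Yu} lets the users compute such responses in turn. One pass through all users is called a \emph{sweep}. The algorithm has no step size, converges to the sum capacity, and is the standard method for this problem.

Existing guarantees on its speed are of two types:
\begin{itemize}
\item A guarantee for all channels, after one sweep: Starting from zero covariances, the first sweep ends within $(K-1)n$ nats of the sum capacity \cite{Yu}.\footnote{Work \cite{Yu} uses real signals, for which the bound reads $(K-1)n/2$. The current paper uses complex signals. Its upper bounds hold for real signals with the same factor $1/2$. Its examples become real examples with twice as many antennas.} The same guarantee is known under per-antenna power constraints \cite{ZhuVu}. It does not describe the progress made by later sweeps.

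\item A rate for each fixed channel: Hong, Wang, Razaviyayn and Luo \cite{Hong} prove that the gap after $t$ sweeps is $O(1/t)$. The constant involves Lipschitz constants of the gradient and the radius of a level set, so it depends on the channel matrices and the power budgets.
\end{itemize}

These results leave the worst-case convergence time open. They do not show whether the number of sweeps can be bounded independently of the channel gains and the signal-to-noise ratio (SNR). They also do not show whether this number must grow with $K$. The current paper answers both questions. For $n\geq3$ and small $\epsilon$, the worst-case number of sweeps needed to come within $\epsilon n$ nats of capacity is $\Theta(K/\epsilon)$, with absolute constants in both directions. The same water-filling step, applied to randomly chosen users, avoids the factor $K$.

\subsection{Related work and our contributions}

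Iterative water-filling is cyclic block coordinate ascent with exact block maximization. General analyses of such methods \cite{Beck,Hong,SunHong} combine a lower bound on the progress of a sweep with an upper bound on the remaining gap. The current paper follows this outline. However, it measures each update by the eigenvalues of the ratio of two consecutive received covariances, and it builds a dual certificate from a matrix upper envelope of the whole sweep. This removes all channel dependent constants (Theorem \ref{thm:upper}). The first-sweep bound $n\log K$ is a short refinement of the duality argument in \cite{Yu}. Theorem \ref{thm:one} shows that it has the right order.

For quadratic objectives, Sun and Ye \cite{SunYe} prove that cyclic coordinate descent can be much slower than randomized coordinate descent. Recent sharp analyses of cyclic methods cover the Kaczmarz method \cite{YuDiak} and support vector machine duals \cite{Gladin}. These results do not give a lower bound for water-filling, where the objective is not quadratic and each block must remain positive semidefinite. To our knowledge, Theorem \ref{thm:lower} is the first lower bound on the convergence time of this algorithm. Its construction uses two classical effects. Successive projections onto slowly rotating subspaces make little progress, as is known in tomography \cite{Hamaker}. In a complex space, a closed loop of such projections also produces a phase rotation \cite{Pancharatnam,Berry}. The phase rotation is used here to keep all covariances feasible.

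Random block selection is analyzed in \cite{Nesterov,Richtarik} under Lipschitz assumptions on the gradient. Zhao and Freund \cite{ZhaoFreund} avoid such assumptions for the Frank--Wolfe method with logarithmically homogeneous barriers. For the present problem and a gap of $\epsilon n$, the leading term of their bound is $O(n/\epsilon)$ iterations, each with one linear optimization per user. Theorem \ref{thm:random} shows that random water-filling needs $4/\epsilon$ updates per user, plus a logarithmic term, for every $n$. Water-filling games on interference channels \cite{Scutari} have no common objective in general and are not considered here.

\section{Signal model and problem formulation}

\subsection{Signal model}

Consider a multiple-access channel with $K\geq2$ users and $n$ receive antennas. The received signal is
\[
\mathbf{y}=\sum_{i=1}^{K}\bH_i\mathbf{x}_i+\mathbf{z},
\]
where $\bH_i$ is a fixed complex matrix with $n$ rows, and $\mathbf{z}$ is circularly symmetric Gaussian noise with covariance $\bN\succ\mathbf{0}$. User $i$ has any finite number of antennas. Its transmit covariance $\bS_i\succeq\mathbf{0}$ must satisfy $\tr(\bS_i)\leq P_i$. A \emph{channel} means any choice of $\bN$, the matrices $\bH_i$ and the budgets $P_i$.

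Logarithms are natural, $[x]^+=\max\{x,0\}$, and $\bA\herm$ is the Hermitian transpose of $\bA$.

\subsection{Problem formulation}

Let $\bX_i=\bH_i\bS_i\bH_i\herm$ be the contribution of user $i$ at the receiver. It ranges over the compact convex set
\[
\mathcal{X}_i=\{\bH_i\bS\bH_i\herm:\ \bS\succeq\mathbf{0},\ \tr(\bS)\leq P_i\}.
\]
Define $f(\bZ)=\log\det\bZ$. The sum capacity is the optimal value of the following problem \cite{Yu}:
\begin{align}
\max\quad & f(\bZ)-f(\bN) \label{eq:obj}\\
\text{s.t.}\quad & \bZ=\bN+\sum_{i=1}^K\bX_i,\qquad \bX_i\in\mathcal{X}_i,\ \forall i. \label{eq:con}
\end{align}
Fix an optimal solution $\bX_1^*,\ldots,\bX_K^*$ with received covariance $\bZ^*$. The \emph{gap} of a feasible point is $f(\bZ^*)-f(\bZ)$. The goal is to find how long it takes to make the gap at most $\epsilon n$, in the worst case over all channels.

\section{Cyclic order case}

A \emph{water-filling update} of user $i$ replaces $\bX_i$ by the element of $\mathcal{X}_i$ that maximizes $f(\bZ)$, with the other users held fixed. This element is unique because $f$ is strictly concave. The algorithm of \cite{Yu} is stated as Algorithm \ref{alg:cyclic}.

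\begin{algorithm}
\caption{Iterative Water-Filling with Cyclic Order}
\label{alg:cyclic}
Start with $\bX_1=\cdots=\bX_K=\mathbf{0}$. In each sweep $t\in\{1,2,\ldots\}$:
\begin{itemize}
\item For $i=1,\ldots,K$ in this order, perform a water-filling update of user $i$.
\end{itemize}
\end{algorithm}

Let $G_t$ be the gap at the end of sweep $t$. No update decreases $f(\bZ)$, so $G_t$ is non-increasing.

\subsection{Covariance updates in Algorithm \ref{alg:cyclic}}

The analysis uses the water-filling update only through the next lemma.

\begin{Lem}\label{lem:wf}
Suppose user $i$ changes its contribution to $\bX_i\in\mathcal{X}_i$, and let $\bZ$ be the resulting received covariance.
\begin{enumerate}
\item The change is the water-filling update if and only if $\tr(\bZ^{-1}\bX)\leq\tr(\bZ^{-1}\bX_i)$ for all $\bX\in\mathcal{X}_i$.
\item This holds if $\bX_i=\bH_i\bS\bH_i\herm$ with $\bS\succeq\mathbf{0}$, $\tr(\bS)=P_i$, and $\bH_i\herm\bZ^{-1}\bH_i=\nu\bI$ for some $\nu>0$.
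\end{enumerate}
\end{Lem}
\begin{IEEEproof}
Part 1 is the first order optimality condition, since $f$ is concave with gradient $\bZ^{-1}$. For part 2, every feasible $\bX=\bH_i\bS'\bH_i\herm$ satisfies $\tr(\bZ^{-1}\bX)=\nu\tr(\bS')\leq\nu P_i=\tr(\bZ^{-1}\bX_i)$.
\end{IEEEproof}

\subsection{Performance of Algorithm \ref{alg:cyclic}}

Two estimates are needed, one for the first sweep and one for each later sweep.

\begin{Lem}\label{lem:first}
On every channel, $G_1\leq n\log K$.
\end{Lem}
\begin{IEEEproof}
Let $\bX_i$ be the choice of user $i$ in the first sweep, and let $\bZ_i=\bN+\sum_{j\leq i}\bX_j$. Then
\begin{align*}
\tr(\bZ_K^{-1}\bZ^*)
&\overset{(a)}{\leq}\tr(\bZ_1^{-1}\bN)+\sum_{i=1}^K\tr(\bZ_i^{-1}\bX_i^*)
\overset{(b)}{\leq} n+\sum_{i=2}^K\tr(\bZ_i^{-1}\bX_i)
\overset{(c)}{\leq} Kn,
\end{align*}
where (a) uses $\bZ_i\preceq\bZ_K$; (b) uses Lemma \ref{lem:wf} and $\bN+\bX_1=\bZ_1$; and (c) uses $\bX_i\preceq\bZ_i$. Now apply part 2 of Fact \ref{fact:concave} in Appendix \ref{app:facts}.
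\end{IEEEproof}

\begin{Lem}\label{lem:sweep}
On every channel and for all $t\geq2$,
\[
G_t^2\leq 2n(K-1)\,(G_{t-1}-G_t).
\]
\end{Lem}
\begin{IEEEproof}
See Appendix \ref{app:sweep}.
\end{IEEEproof}

These lemmas give a bound that involves only $K$, $n$ and $t$.

\begin{Thm}\label{thm:upper}
On every channel and for all $t\geq1$, Algorithm \ref{alg:cyclic} satisfies
\[
G_t\leq\min\Big\{n\log K,\ \frac{3(K-1)n}{t+2}\Big\}.
\]
\end{Thm}
\begin{IEEEproof}
The first bound follows from Lemma \ref{lem:first} and $G_t\leq G_1$. For the second, assume $G_t>0$ and define $g_\tau=G_\tau/(2n(K-1))$. Since $\log K\leq K-1$, we have $0<g_\tau\leq1/2$ for $1\leq\tau\leq t$. Lemma \ref{lem:sweep} gives $g_\tau(1+g_\tau)\leq g_{\tau-1}$ for $\tau\geq2$. Taking reciprocals yields
\[
\frac1{g_\tau}\geq\frac1{g_{\tau-1}}+\frac1{1+g_\tau}\geq\frac1{g_{\tau-1}}+\frac23.
\]
Hence $1/g_t\geq2+\frac23(t-1)=\frac23(t+2)$.
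\end{IEEEproof}

At $t=1$, the second term in Theorem \ref{thm:upper} is exactly the bound $(K-1)n$ of \cite{Yu}.

\subsection{Lower bounds for Algorithm \ref{alg:cyclic}}

This subsection shows that neither term in Theorem \ref{thm:upper} can be improved in order.

\begin{Thm}\label{thm:one}
Fix $K\geq2$ and integers $1\leq m<n$. The supremum of $G_1$ over all channels is at least
\[
(n-m)\log\Big(1+\frac{(K-1)m}{n-m}\Big).
\]
In particular, it is at least $\lfloor n/2\rfloor\log K$, and at least $(n-1)\log\frac{K}{n-1}$.
\end{Thm}
\begin{IEEEproof}
Fix $b>1$ and let $\nu=1-1/b$. Take $\bN=\bI$, $P_i=m$ and $\bH_i=\sqrt{\nu}\,\diag(b^{i/2}\bI_m,\bI_{n-m})$. Suppose $\bZ=\diag(b^{i-1}\bI_m,\bI_{n-m})$ just before the first update of user $i$. This is true for $i=1$. The choice $\bS_i=\diag(\bI_m,\mathbf{0})$ gives $\bZ=\diag(b^i\bI_m,\bI_{n-m})$ and $\bH_i\herm\bZ^{-1}\bH_i=\nu\bI$. By Lemma \ref{lem:wf}, it is the water-filling update. By induction, the first sweep ends with $f(\bZ)=mK\log b$.

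Now keep $\bS_K$, and let every other user choose $\diag(\mathbf{0},\frac{m}{n-m}\bI_{n-m})$. This feasible point shows that
\[
G_1\geq m\log\nu+(n-m)\log\Big(1+\frac{\nu(K-1)m}{n-m}\Big).
\]
Let $b\to\infty$. The two special cases follow by taking $m=\lceil n/2\rceil$ and $m=1$.
\end{IEEEproof}

The lower bound for many sweeps rests on a channel with three receive antennas.

\begin{Lem}\label{lem:slow}
There is an absolute constant $c_0>0$ with the following property. For all integers $t\geq K\geq2$, there is a channel with $n=3$ and two antennas per user on which $G_t\geq c_0K/t$. On this channel, every update in the first $t$ sweeps satisfies the condition in part 2 of Lemma \ref{lem:wf}.
\end{Lem}
\begin{IEEEproof}
See Appendix \ref{app:slow}.
\end{IEEEproof}

\begin{Thm}\label{thm:lower}
There is an absolute constant $c>0$ such that, for all $K\geq2$, $n\geq3$ and $t\geq1$, some channel satisfies
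\[
G_t\geq c\,n\min\{1,K/t\}.
\]
\end{Thm}
\begin{IEEEproof}
First let $t\geq K$. Form the block diagonal channel with $\lfloor n/3\rfloor$ copies of the channel in Lemma \ref{lem:slow}, and multiply each budget by $\lfloor n/3\rfloor$. Any remaining receive antennas observe only independent noise. Repeating the covariances of the three-antenna channel in every copy preserves the condition in part 2 of Lemma \ref{lem:wf}. Hence these are the covariances chosen by Algorithm \ref{alg:cyclic} in the first $t$ sweeps. Repeating an optimal solution in every copy is feasible, so $G_t\geq\lfloor n/3\rfloor c_0K/t$. Take $c=c_0/5$.

For $t<K$, use the channel designed for $K$ sweeps and the inequality $G_t\geq G_K$.
\end{IEEEproof}

\begin{Cor}\label{cor:time}
Let $t^*(\epsilon)$ be the smallest $t$ such that $G_t\leq\epsilon n$ on every channel with $K$ users and $n$ receive antennas. If $n\geq3$ and $0<\epsilon<c$, then
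\[
\frac{cK}{\epsilon}\leq t^*(\epsilon)\leq\Big\lceil\frac{3(K-1)}{\epsilon}\Big\rceil.
\]
\end{Cor}
\begin{IEEEproof}
The upper bound follows from Theorem \ref{thm:upper}. If $t<cK/\epsilon$, then $c\min\{1,K/t\}>\epsilon$, so the lower bound follows from Theorem \ref{thm:lower}.
\end{IEEEproof}

\subsection{Discussion}

The channel in Lemma \ref{lem:slow} does not use a high SNR or widely spread gains. Its noise covariance is close to the identity, each $\bH_i$ has orthogonal columns of nearly unit length, and the total power is about $0.01$. The slow convergence comes from the order of the users, whose signal subspaces travel once around a closed loop in every sweep.

Theorems \ref{thm:upper}--\ref{thm:lower} determine the worst gap up to a constant factor for $t=1$ and for all $t\geq K$. For $1<t<K$, they leave a factor $O(\min\{\log K,K/t\})$ between the bounds. This does not affect Corollary \ref{cor:time}. Theorem \ref{thm:lower} does not cover $n=2$, and it makes no claim about the subclass of diagonal channels or about randomly drawn channels. The constant $c$ is small and has not been optimized.

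\section{Random order case}

Algorithm \ref{alg:random} keeps the water-filling update and changes only the choice of the user.

\begin{algorithm}
\caption{Iterative Water-Filling with Random Order}
\label{alg:random}
Run the first sweep of Algorithm \ref{alg:cyclic}. At each later step $\ell\in\{1,2,\ldots\}$:
\begin{itemize}
\item Draw $i$ uniformly from $\{1,\ldots,K\}$, independently of the past.
\item Perform a water-filling update of user $i$.
\end{itemize}
\end{algorithm}

\subsection{Performance of Algorithm \ref{alg:random}}

The next lemma shows that a large gap always leaves a large total improvement available to individual users.

\begin{Lem}\label{lem:gain}
Consider a feasible point $\bY_1,\ldots,\bY_K$ with received covariance $\bZ$ and gap $G$. Let $s=(1-e^{-G/n})/2$. Then
\[
\sum_{i=1}^K\big[f(\bZ+s(\bX_i^*-\bY_i))-f(\bZ)\big]\geq2n\log\cosh\frac{G}{2n}\geq\frac{G^2}{4n+G}.
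\]
\end{Lem}
\begin{IEEEproof}
Put $\bX_0^*=\bY_0=\bN$. For $0\leq i\leq K$, define $\bA_i=\bZ^{-1/2}\bX_i^*\bZ^{-1/2}$ and $\bB_i=\bZ^{-1/2}\bY_i\bZ^{-1/2}$. Then $\sum_{i=0}^K\bB_i=\bI$, and $\bA=\sum_{i=0}^K\bA_i$ satisfies $f(\bA)=G$. Since $\bA_0=\bB_0$, the sum in the lemma equals
\begin{align*}
\sum_{i=0}^K f(\bI-s\bB_i+s\bA_i)
&\overset{(a)}{\geq}\sum_{i=0}^K f(\bI-s\bB_i)+\sum_{i=0}^K f(\bI+s\bA_i)\\
&\overset{(b)}{\geq} n\log(1-s)+f(\bI+s\bA)\\
&\overset{(c)}{\geq} n\log\big[(1-s)(1+se^{G/n})\big]=2n\log\cosh\frac{G}{2n},
\end{align*}
where (a) uses Fact \ref{fact:order} with $\bI-s\bB_i\preceq\bI$; (b) uses $\log(1-sb)\geq b\log(1-s)$ for each eigenvalue $b\in[0,1]$ of $\bB_i$, together with repeated use of Fact \ref{fact:order}; and (c) is Jensen's inequality for the convex function $x\mapsto\log(1+se^x)$, applied to the logarithms of the eigenvalues of $\bA$.

It remains to check that $\log\cosh x\geq x^2/(2+x)$ for $x\geq0$. Both sides vanish at $0$. Their derivatives are $1-2/(e^{2x}+1)$ and $1-4/(2+x)^2$, and the first is at least the second because $2(e^{2x}+1)\geq(2+x)^2$.
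\end{IEEEproof}

\begin{Thm}\label{thm:random}
Fix $\epsilon>0$. On every channel, the expected gap after $\ell$ random steps of Algorithm \ref{alg:random} is at most $\epsilon n$ whenever
\[
\frac{\ell}{K}\geq\frac4\epsilon+\Big[\log\frac{\log K}{\epsilon}\Big]^+.
\]
\end{Thm}
\begin{IEEEproof}
Let $g_k$ be the expected gap after $k$ random steps, divided by $n$. Lemma \ref{lem:first} gives $g_0\leq\log K$. In Lemma \ref{lem:gain}, the matrix $\bY_i+s(\bX_i^*-\bY_i)$ belongs to $\mathcal{X}_i$, so the water-filling update of user $i$ gains at least the $i$-th term of the sum. The function $\phi(g)=g^2/(4+g)$ is convex on $[0,\infty)$. Averaging over the user and applying Jensen's inequality yields
\begin{equation}\label{eq:rec}
g_{k+1}\leq g_k-\phi(g_k)/K.
\end{equation}
Suppose $g_\ell>\epsilon$. The function $\Psi(g)=\log g-4/g$ is increasing and concave, with $\Psi'=1/\phi$. Thus \eqref{eq:rec} gives $\Psi(g_{k+1})\leq\Psi(g_k)-1/K$ for all $k<\ell$. Summing over $k$ gives
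\[
\frac\ell K\leq\Psi(g_0)-\Psi(g_\ell)<\log\frac{g_0}{\epsilon}+\frac4\epsilon,
\]
which contradicts the assumption on $\ell$.
\end{IEEEproof}

One sweep consists of $K$ updates, so $\ell/K$ is the quantity to compare with Corollary \ref{cor:time}.

The order of the term $4/\epsilon$ cannot be improved when $n\geq3$. To see this, take the two-user channel of Theorem \ref{thm:lower} for $t=1+\lceil2\ell/K\rceil$, and append $K-2$ users with zero channel matrices. By Markov's inequality, with probability at least $1/2$ the first two users are drawn at most $4\ell/K$ times in total. Updating one of them again before the other has moved has no effect. On this event, the state is therefore one that Algorithm \ref{alg:cyclic} visits within $t$ sweeps. The expected gap is at least $\frac{cn}{2}\min\{1,2/t\}$.

\subsection{Extensions}

\subsubsection{Fading and Weighted Sum Rates}
Suppose there are finitely many states $h$ with probabilities $p_h$. Each user chooses a tuple $(\bX_{i,h})_h$ of positive semidefinite matrices from a compact convex set that contains zero. The objective is $\sum_h p_h f(\bN_h+\sum_i\bX_{i,h})$, and an update is an exact maximization over one user's set.

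Theorems \ref{thm:upper} and \ref{thm:random} hold unchanged in this model. Part 1 of Lemma \ref{lem:wf} holds with the trace averaged over $h$. Every matrix inequality in Lemmas \ref{lem:first}, \ref{lem:sweep} and \ref{lem:gain} is applied in each state and then averaged. The Cauchy--Schwarz and Jensen inequalities are applied with weights $p_h$.

This covers fading channels with long term, short term or per-antenna power constraints. It also covers weighted sum rates with $1=w_1\geq\cdots\geq w_K\geq w_{K+1}=0$, for which the objective is $\sum_h(w_h-w_{h+1})f(\bN+\sum_{i\leq h}\bX_i)$ up to a constant \cite{TseHanly}. In these models the update need not have a closed form.

\subsubsection{Sum Power Constraint}
The sum capacity of the MIMO broadcast channel leads to problem \eqref{eq:obj}--\eqref{eq:con} with a single constraint on the total power. The averaged algorithm of \cite{Jindal} starts each iteration from a feasible point $(\bY_i)$. It maximizes $\sum_i f(\bZ-\bY_i+\bX_i)$ jointly over feasible $(\bX_i)$, and then moves to $\bY_i+(\bX_i-\bY_i)/K$.

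By concavity, the gain is at least $\frac1K\sum_i[f(\bZ-\bY_i+\bX_i)-f(\bZ)]$. The proof of Lemma \ref{lem:gain} does not use the form of the constraints. Its test matrices share one value of $s$, so they are jointly feasible. Hence \eqref{eq:rec} holds deterministically. From an initial gap $G_0$, the algorithm reaches gap $\epsilon n$ within $\lceil K(4/\epsilon+[\log(G_0/(\epsilon n))]^+)\rceil$ iterations.

\section{Conclusion}

This paper finds the worst-case convergence time of iterative water-filling over all Gaussian MIMO multiple-access channels with at least three receive antennas. With the cyclic order, $\Theta(K/\epsilon)$ sweeps are necessary and sufficient for a small gap of $\epsilon$ nats per receive antenna. With a random order, the dependence on $K$ drops to an additive doubly logarithmic term. Neither guarantee depends on the channel gains or the SNR.

\appendices

\section{Linear algebra}\label{app:facts}

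The following facts are standard \cite{Horn,Boyd}.

\begin{Fact}\label{fact:concave}
For $n\times n$ matrices $\bZ,\bW\succ\mathbf{0}$:
\begin{enumerate}
\item $f(\bZ)\leq f(\bW)+\tr(\bW^{-1}\bZ)-n$.
\item $f(\bZ)\leq f(\bW)+n\log\big(\tr(\bW^{-1}\bZ)/n\big)$.
\end{enumerate}
\end{Fact}

\begin{Fact}\label{fact:order}
Let $\mathbf{0}\prec\bZ\preceq\bW$ and $\bA\succeq\mathbf{0}$. For every $k$, the $k$-th largest eigenvalue of $\bW^{-1}\bA$ is at most that of $\bZ^{-1}\bA$. In particular, $\tr(\bW^{-1}\bA)\leq\tr(\bZ^{-1}\bA)$ and $f(\bW+\bA)-f(\bW)\leq f(\bZ+\bA)-f(\bZ)$.
\end{Fact}

\begin{Fact}\label{fact:positive}
If $\bA$ is Hermitian and $\mathbf{0}\preceq\bB\preceq\bI$, then $\tr(\bA\bB)$ is at most the sum of the positive eigenvalues of $\bA$.
\end{Fact}

\begin{Fact}\label{fact:schur}
Let $\bB\succ\mathbf{0}$, $\mathbf{g}=\bB^{-1}\bp$ and $\mu=z-\bp\herm\mathbf{g}>0$. Then
\[
\bZ=\begin{bmatrix}\bB&\bp\\ \bp\herm&z\end{bmatrix}\succ\mathbf{0},\qquad
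\det\bZ=\mu\det\bB,\qquad
\bZ^{-1}=\begin{bmatrix}\bB^{-1}+\mathbf{g}\mathbf{g}\herm/\mu&-\mathbf{g}/\mu\\ -\mathbf{g}\herm/\mu&1/\mu\end{bmatrix}.
\]
\end{Fact}

\section{Proof of Lemma \ref{lem:sweep}}\label{app:sweep}

Fix sweep $t$. Let $\bY_i$ and $\bX_i$ be the contributions of user $i$ before and after its update. Let $\bZ_0$ be the received covariance at the start of the sweep, and let $\bZ_i=\bZ_{i-1}+\bX_i-\bY_i$. For $2\leq i\leq K$, let $r_{i1},\ldots,r_{in}>0$ be the eigenvalues of $\bZ_i^{-1}\bZ_{i-1}$. Define
\[
U=\sum_{i=2}^K\sum_{k=1}^n[\log r_{ik}]^+,\qquad
L=\sum_{i=2}^K\sum_{k=1}^n[1-r_{ik}]^+.
\]
The proof has three steps.

{\bf $\bullet$ Step 1:} Show that $(U+L)^2\leq2n(K-1)(G_{t-1}-G_t)$.
Lemma \ref{lem:wf} gives $\sum_k(r_{ik}-1)=\tr(\bZ_i^{-1}(\bY_i-\bX_i))\leq0$. Thus
\[
f(\bZ_i)-f(\bZ_{i-1})=-\sum_k\log r_{ik}\geq\sum_k(r_{ik}-1-\log r_{ik})
\overset{(a)}{\geq}\frac12\sum_k\big([\log r_{ik}]^++[1-r_{ik}]^+\big)^2,
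\]
where (a) uses $e^x-1-x\geq x^2/2$ with $x=\log r$ when $r\geq1$, and $-\log(1-x)-x\geq x^2/2$ with $x=1-r$ when $r<1$. Sum over $i\geq2$ and note that $f(\bZ_1)\geq f(\bZ_0)$. The Cauchy--Schwarz inequality for the $n(K-1)$ terms completes the step.

{\bf $\bullet$ Step 2:} Construct $\bW$ such that $\bW\succeq\bZ_i$ for $1\leq i\leq K$ and $f(\bW)\leq f(\bZ_K)+U$.
Set $\bW_K=\bZ_K$. For $i=K,\ldots,2$, suppose $\bW_i\succeq\bZ_i$ has been defined. Let $\bA_i$ be obtained from $\bW_i^{-1/2}\bZ_{i-1}\bW_i^{-1/2}$ by raising each eigenvalue below $1$ to $1$. Put $\bW_{i-1}=\bW_i^{1/2}\bA_i\bW_i^{1/2}$. Then $\bW_{i-1}\succeq\bW_i$ and $\bW_{i-1}\succeq\bZ_{i-1}$. Moreover,
\[
f(\bW_{i-1})-f(\bW_i)=\sum_k\big[\log\lambda_k(\bW_i^{-1}\bZ_{i-1})\big]^+\leq\sum_k[\log r_{ik}]^+,
\]
where $\lambda_k$ denotes the $k$-th eigenvalue and the inequality uses Fact \ref{fact:order}. Take $\bW=\bW_1$.

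{\bf $\bullet$ Step 3:} Show that $\tr(\bW^{-1}\bZ^*)\leq n+L$.
Let $\bM_i=\bN+\sum_{j\leq i}\bX_j$. Then $\mathbf{0}\prec\bM_i\preceq\bZ_i$ and $\bM_K=\bZ_K$. We have
\begin{align*}
\tr(\bW^{-1}\bZ^*)
&\overset{(a)}{\leq}\tr(\bZ_1^{-1}\bN)+\sum_{i=1}^K\tr(\bZ_i^{-1}\bX_i^*)\\
&\overset{(b)}{\leq}\tr(\bZ_1^{-1}\bM_1)+\sum_{i=2}^K\tr\big(\bZ_i^{-1}(\bM_i-\bM_{i-1})\big)\\
&\overset{(c)}{=}n+\sum_{i=2}^K\tr\big((\bZ_{i-1}^{-1}-\bZ_i^{-1})\bM_{i-1}\big)
\overset{(d)}{\leq}n+L,
\end{align*}
where (a) uses Step 2; (b) uses Lemma \ref{lem:wf}; (c) is summation by parts; and (d) uses Fact \ref{fact:positive} with $\bA=\bI-\bZ_{i-1}^{1/2}\bZ_i^{-1}\bZ_{i-1}^{1/2}$, whose eigenvalues are $1-r_{ik}$, and $\bB=\bZ_{i-1}^{-1/2}\bM_{i-1}\bZ_{i-1}^{-1/2}$.

By part 1 of Fact \ref{fact:concave} and Steps 2 and 3,
\[
f(\bZ^*)\leq f(\bW)+\tr(\bW^{-1}\bZ^*)-n\leq f(\bZ_K)+U+L.
\]
Hence $G_t\leq U+L$, and Step 1 gives the lemma.

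\section{Proof of Lemma \ref{lem:slow}}\label{app:slow}

The proof first writes down a sequence of received covariances. It then chooses the noise and the budgets so that Algorithm \ref{alg:cyclic} follows this sequence.

Fix $t\geq K\geq2$ and define
\[
\omega=\exp(2\pi\sqrt{-1}/K),\qquad \theta=|1-\omega|,\qquad \rho=\frac{K}{1000\,t},\qquad T=2tK.
\]
Since $\theta=2\sin(\pi/K)$, we have
\begin{equation}\label{eq:param}
4\leq K\theta\leq2\pi,\qquad \rho\leq10^{-3},\qquad T\rho\theta^2\leq0.08.
\end{equation}
Let $\gamma\in(0,1]$ be a small absolute constant, to be fixed at the end. All constants hidden by $O(\cdot)$ are absolute. In particular, they do not depend on $K$, $t$ or $\gamma$.

\subsection{The channel matrices and the candidate sequence}

Number the updates by $j=-K+1,\ldots,T$. Update $j$ belongs to the user congruent to $j$ modulo $K$. The first sweep ends at $j=0$, and sweep $t$ ends at $j=(t-1)K$. Define
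\[
\bv_j=\begin{bmatrix}1\\ \sqrt\rho\,\omega^j\end{bmatrix},\qquad
\bu_j=\begin{bmatrix}-\sqrt\rho\,\omega^{-j}\\ 1\end{bmatrix},\qquad
\bH_j=\begin{bmatrix}\bv_j&\mathbf{0}\\ 0&1\end{bmatrix}\in\mathbb{C}^{3\times2}.
\]
These have period $K$ in $j$, and $\bv_j\herm\bu_j=0$.

Given real numbers $x_j$, define real $s_j$ and complex $\zeta_j$ by $s_0=\zeta_0=0$ and
\begin{equation}\label{eq:state}
s_j=s_{j-1}+x_j,\qquad \zeta_j=\omega^{-1}\zeta_{j-1}+x_j.
\end{equation}
Put
\[
\bB_j=\begin{bmatrix}1+s_j&\sqrt\rho\;\overline{\omega^j\zeta_j}\\ \sqrt\rho\,\omega^j\zeta_j&1+\rho s_j\end{bmatrix},
\qquad\text{so that}\qquad \bB_j=\bB_{j-1}+x_j\bv_j\bv_j\herm.
\]
The following scalars are used throughout:
\begin{align*}
w_j&=s_j-\zeta_j, &
a_j&=\bu_j\herm\bB_j\bu_j=1+\rho+2\rho\re w_j, &
m_j&=(1+w_j)/a_j,\\
D_j&=\det\bB_j=(1+s_j)(1+\rho s_j)-\rho|\zeta_j|^2, &
\mu_j&=D_j/a_j, &
\kappa_j&=\rho D_{j-1}/(a_{j-1}a_j).
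\end{align*}
Define $h_j$ by $h_0=\sqrt{\gamma\rho}$ and
\begin{equation}\label{eq:h}
h_j=\big(1+\rho(\omega-1)m_j\big)h_{j-1}.
\end{equation}
The candidate received covariance after update $j$ is
\[
\bZ_j=\begin{bmatrix}\bB_j&\bp_j\\ \bp_j\herm&\mu_j+q_j\end{bmatrix},\qquad
\bp_j=h_j\bB_j\bu_j,\qquad q_j=|h_j|^2a_j.
\]
Finally, choose
\begin{equation}\label{eq:x}
x_j=\begin{cases}
\bar x:=1/(200K), & -K<j\leq0,\\[2pt]
\kappa_j\big(\re(w_j-w_{j-1})+\theta^2q_{j-1}/2\big), & 1\leq j\leq T.
\end{cases}
\end{equation}
For $j\leq0$, recursions \eqref{eq:state} and \eqref{eq:h} are solved backward from index $0$ to index $-K$. For $j\geq1$, rule \eqref{eq:x} is not circular, because $w_j=s_{j-1}-\omega^{-1}\zeta_{j-1}$ does not depend on $x_j$.

Call index $j$ \emph{regular} if $|s_j|+|\zeta_j|\leq0.01$. The indices $-K,\ldots,0$ are regular, since there $|s_j|,|\zeta_j|\leq K\bar x$. If $j$ is regular, then $\bB_j\succ\mathbf{0}$ and $|w_j|,|w_{j+1}|\leq0.01$. Consequently,
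\begin{equation}\label{eq:reg}
a_j,a_{j+1}\in[1,1.002],\quad D_j\in[0.989,1.011],\quad \kappa_{j+1}\in[0.98\rho,1.02\rho],\quad |m_{j+1}-1|\leq0.02.
\end{equation}
In particular, the factor in \eqref{eq:h} is nonzero for $-K<j\leq0$.

\begin{Claim}\label{cl:id}
If $j-1$ and $j$ are regular, then $\bZ_{j-1},\bZ_j\succ\mathbf{0}$, and:
\begin{enumerate}
\item $\bH_j\herm\bZ_j^{-1}\bH_j=\mu_j^{-1}\bI$.
\item $q_j=(1-\theta^2\kappa_j)q_{j-1}$.
\item $\bZ_j-\bZ_{j-1}=\bH_j\bE_j\bH_j\herm$, where
\[
\bE_j=\begin{bmatrix}x_j&\xi_j\\ \bar\xi_j&x_j'\end{bmatrix},\qquad
\begin{aligned}
\xi_j&=\sqrt\rho\,(\omega-1)\omega^{-j}h_{j-1}D_{j-1}/a_j,\\
x_j'&=x_j-2\kappa_j\re(w_j-w_{j-1})-\theta^2\kappa_jq_{j-1}.
\end{aligned}
\]
If $j\geq1$, then $x_j'=-x_j$.
\end{enumerate}
\end{Claim}
\begin{IEEEproof}
Since $\bB_j^{-1}\bp_j=h_j\bu_j$, the Schur complement of $\bB_j$ in $\bZ_j$ is $\mu_j>0$. Thus $\bZ_j\succ\mathbf{0}$, and likewise $\bZ_{j-1}\succ\mathbf{0}$. Also, $\bB_j\bu_j=\bB_{j-1}\bu_j$. The formula for the inverse of a $2\times2$ matrix gives
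\begin{equation}\label{eq:adj}
\bv_j\herm\bB_j^{-1}\bv_j=a_j/D_j,\qquad \bv_j\herm\bB_{j-1}^{-1}\bv_j=a_j/D_{j-1}.
\end{equation}
Part 1 follows from Fact \ref{fact:schur}, \eqref{eq:adj} and $\bv_j\herm\bu_j=0$.

For part 2, let $b_j=\bu_j\herm\bB_{j-1}\bu_{j-1}=\bu_j\herm\bB_j\bu_{j-1}$. The vector $\bu_{j-1}-\bu_j$ has entries $\sqrt\rho\,\omega^{-j}(1-\omega)$ and $0$. The first entry of $\bu_j\herm\bB_j$ is $-\sqrt\rho\,\omega^j(1+w_j)$. Hence $b_j=a_j+\rho(\omega-1)(1+w_j)$, and \eqref{eq:h} says that $h_ja_j=h_{j-1}b_j$. The matrix $[\bu_j\ \bu_{j-1}]$ has a determinant of modulus $\sqrt\rho\,\theta$. Taking the determinant of $[\bu_j\ \bu_{j-1}]\herm\bB_{j-1}[\bu_j\ \bu_{j-1}]$ therefore gives
\[
a_ja_{j-1}-|b_j|^2=\rho\theta^2D_{j-1}.
\]
It follows that $q_j=q_{j-1}|b_j|^2/(a_ja_{j-1})=(1-\theta^2\kappa_j)q_{j-1}$.

For part 3, the upper left block is immediate. Next, $\bu_j\herm(\bp_j-\bp_{j-1})=h_ja_j-h_{j-1}b_j=0$, so $\bp_j-\bp_{j-1}=\xi\bv_j$ for some scalar $\xi$. Multiplying by $\bv_j\herm\bB_{j-1}^{-1}$ and using \eqref{eq:adj} yields
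\[
\xi a_j/D_{j-1}=-h_{j-1}\bv_j\herm\bu_{j-1}=\sqrt\rho\,(\omega-1)\omega^{-j}h_{j-1}.
\]
Thus $\xi=\xi_j$. The rank one determinant formula and \eqref{eq:adj} give $D_j=D_{j-1}+x_ja_j$. Therefore
\[
\mu_j-\mu_{j-1}=x_j-\frac{D_{j-1}(a_j-a_{j-1})}{a_ja_{j-1}}=x_j-2\kappa_j\re(w_j-w_{j-1}).
\]
Together with part 2, this gives the lower right entry. The last statement follows from \eqref{eq:x}.
\end{IEEEproof}

\subsection{The sequence varies slowly}

For $j\geq1$, define $d_j=\zeta_j-\zeta_{j-1}$ and $V_j=\sum_{i=1}^j(|x_i|+|d_i|)$, with $V_0=0$.

\begin{Claim}\label{cl:slow}
If $\gamma$ is small enough, then $V_T\leq0.01$ and all indices $-K,\ldots,T$ are regular. Moreover, $|x_j|=O(\rho\theta^2q_0)$ for $1\leq j\leq T$, and $0.9q_0\leq q_j\leq q_0$ for $0\leq j\leq T$.
\end{Claim}
\begin{IEEEproof}
The proof is by induction. Suppose $V_{J-1}\leq0.01$ for some $1\leq J\leq T$. Then $0,\ldots,J-1$ are regular, $x_1,\ldots,x_J$ are defined, and $q_0\geq\cdots\geq q_{J-1}\geq0$ by Claim \ref{cl:id}. Since $w_j-w_{j-1}=x_j-d_j$, rule \eqref{eq:x} for $1\leq j\leq J$ can be written as
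\begin{equation}\label{eq:xF}
x_j=F_j-k_j\re d_j,\qquad k_j=\frac{\kappa_j}{1-\kappa_j},\qquad F_j=\frac{k_j\theta^2q_{j-1}}{2}.
\end{equation}
The quantity $k_{j+1}/\rho$ is a function of $(s_j,\zeta_j)$ that does not depend on $j$. By \eqref{eq:reg}, this function and its derivatives are $O(1)$ on the convex set $|s|+|\zeta|\leq0.01$. Using also the monotonicity of $q_j$, we obtain
\begin{equation}\label{eq:TV}
\sum_{j=1}^{J-1}|k_{j+1}-k_j|=O(\rho),\qquad F_1+\sum_{j=1}^{J-1}|F_{j+1}-F_j|=O(\rho\theta^2q_0).
\end{equation}

By \eqref{eq:state}, $d_{j+1}=\omega^{-1}d_j+x_{j+1}-x_j$. Substituting \eqref{eq:xF} gives, for $1\leq j<J$,
\begin{equation}\label{eq:d}
d_{j+1}+k_{j+1}\re d_{j+1}=\omega^{-1}d_j+k_j\re d_j+F_{j+1}-F_j.
\end{equation}
Let $e_j=\big(|d_j|^2+k_j(\re d_j)^2\big)^{1/2}$. Multiplying \eqref{eq:d} by $\bar d_{j+1}$ and taking real parts yields
\begin{align*}
e_{j+1}^2
&\leq|d_{j+1}||d_j|+k_j|\re d_{j+1}||\re d_j|+|F_{j+1}-F_j|\,e_{j+1}\\
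&\overset{(a)}{\leq}\big(|d_{j+1}|^2+k_j(\re d_{j+1})^2\big)^{1/2}e_j+|F_{j+1}-F_j|\,e_{j+1}\\
&\leq e_{j+1}\big[(1+|k_{j+1}-k_j|)e_j+|F_{j+1}-F_j|\big],
\end{align*}
where (a) is the Cauchy--Schwarz inequality. Hence $e_{j+1}\leq(1+|k_{j+1}-k_j|)e_j+|F_{j+1}-F_j|$.

Since $\zeta_0=0$, we have $d_1=x_1=F_1/(1+k_1)$, and so $e_1\leq F_1$. Iterating and using \eqref{eq:TV} gives $|d_j|\leq e_j=O(\rho\theta^2q_0)$ for all $j\leq J$, with a constant independent of $J$. By \eqref{eq:xF}, the same bound holds for $|x_j|$. Now \eqref{eq:param} and $q_0=\gamma\rho(1+\rho)$ give $V_J=O(T\rho\theta^2q_0)=O(\gamma)$. For small $\gamma$ this is at most $0.01$, which completes the induction.

Finally, part 2 of Claim \ref{cl:id} gives $q_0\geq q_j\geq(1-1.02\,T\rho\theta^2)q_0\geq0.9q_0$ for $0\leq j\leq T$.
\end{IEEEproof}

\subsection{The transmit covariances are feasible}

Define $\bS_j=\bE_j$ for $-K<j\leq0$, and $\bS_j=\bS_{j-K}+\bE_j$ for $1\leq j\leq T$. This is the candidate transmit covariance chosen at update $j$.

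\begin{Claim}\label{cl:psd}
If $\gamma$ is small enough, then $\bS_j\succ\mathbf{0}$ for all $-K<j\leq T$.
\end{Claim}
\begin{IEEEproof}
The first sweep is treated first, and then the accumulated changes of the entries.

{\bf $\bullet$ Step 1:} Show that $\bS_j\succeq(\bar x/2)\bI$ for $-K<j\leq0$.
Part 2 of Claim \ref{cl:id} and $1.02K\rho\theta^2\leq0.03$ give $|h_{j-1}|^2\leq q_{j-1}\leq2q_0=O(\gamma)$. Thus $|\xi_j|=O(\sqrt\gamma/K)$. Also, $|w_j-w_{j-1}|=\theta|\zeta_{j-1}|\leq\theta K\bar x\leq2\pi\bar x$, so $|x_j'-\bar x|\leq0.02\bar x+O(\gamma/K^2)$. Since $\bar x=1/(200K)$, the step follows for small $\gamma$.

{\bf $\bullet$ Step 2:} Bound the later changes of the diagonal entries.
Each user has $2t$ updates with $1\leq j\leq T$. By Claim \ref{cl:slow} and \eqref{eq:param}, each of its diagonal entries changes in total by $O(t\rho\theta^2q_0)=O(\gamma/K)$.

{\bf $\bullet$ Step 3:} Bound the later changes of the off-diagonal entry.
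Fix a user $i\in\{1,\ldots,K\}$ and $1\leq M\leq2t$. For $0\leq\tau<M$, let $j_\tau=i+\tau K$. Then
\[
\xi_{j_\tau}=\sqrt\rho\,(\omega-1)\omega^{-i}\alpha_\tau\beta_\tau,\qquad
\alpha_\tau=D_{j_\tau-1}/a_{j_\tau},\qquad \beta_\tau=h_{j_\tau-1},
\]
and $|\beta_\tau|\leq\sqrt{q_0}$. For $\tau\leq M-2$, equation \eqref{eq:h} gives
\[
\beta_{\tau+1}=\lambda_\tau\beta_\tau,\qquad
\lambda_\tau=\prod_{j=j_\tau}^{j_\tau+K-1}\big(1+\rho(\omega-1)m_j\big).
\]
By \eqref{eq:param} and \eqref{eq:reg}, the moduli of the $K$ terms $\rho(\omega-1)m_j$ add up to at most $6.5\rho$, while the modulus of their sum is at least $3.9\rho$. Expanding the product gives
\begin{equation}\label{eq:phase}
|\lambda_\tau-1|\geq3.9\rho-(6.5\rho)^2\geq3\rho.
\end{equation}

Both $m_j$ and $D_{j-1}/a_j$ are fixed functions of $(s_{j-1},\zeta_{j-1})$ with Lipschitz constant $O(1)$ on the regular set. Since $V_T\leq0.01$, the sequences $(m_j)_{1\leq j\leq T}$ and $(\alpha_\tau)$ have total variation $O(1)$. Comparing consecutive products factor by factor gives
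\[
\sum_\tau|\lambda_{\tau+1}-\lambda_\tau|\leq2\rho\theta\sum_{j=1}^{T-K}|m_{j+K}-m_j|\leq2\rho\theta K\sum_{j=1}^{T-1}|m_{j+1}-m_j|=O(\rho).
\]
With \eqref{eq:phase}, this shows that the sequence $\alpha_\tau/(\lambda_\tau-1)$ has modulus $O(1/\rho)$ and total variation $O(1/\rho)$. Summation by parts now yields
\[
\Big|\sum_{\tau=0}^{M-1}\alpha_\tau\beta_\tau\Big|
\leq\Big|\sum_{\tau=0}^{M-2}\frac{\alpha_\tau}{\lambda_\tau-1}(\beta_{\tau+1}-\beta_\tau)\Big|+|\alpha_{M-1}\beta_{M-1}|
=O(\sqrt{q_0}/\rho).
\]
Therefore $\big|\sum_{\tau<M}\xi_{j_\tau}\big|=O(\theta\sqrt{q_0/\rho})=O(\sqrt\gamma/K)$.

By Steps 2 and 3, each later covariance of a user is within $O(\sqrt\gamma/K)$ of its first-sweep covariance in spectral norm. By Step 1, the latter is at least $\bI/(400K)$. The claim follows for small $\gamma$.
\end{IEEEproof}

\subsection{Completion of the proof}

Fix an absolute $\gamma>0$ for which Claims \ref{cl:slow} and \ref{cl:psd} hold. Complete the definition of the channel by
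\[
\bN=\bZ_{-K},\qquad P_i=\tr(\bS_{i-K}),\quad i=1,\ldots,K.
\]
Since $\tr(\bE_j)=0$ for $j\geq1$, each $\bS_j$ uses exactly the budget of its user. If the users choose these covariances, part 3 of Claim \ref{cl:id} shows that the received covariance after update $j$ is $\bZ_j$. By part 1 of Claim \ref{cl:id} and Claim \ref{cl:psd}, every choice satisfies the condition in part 2 of Lemma \ref{lem:wf}. By induction on $j$, Algorithm \ref{alg:cyclic} produces exactly the sequence $\bZ_j$.

It remains to bound the gap. For $1\leq j\leq T$, consider
\[
\widetilde\bZ_j=\begin{bmatrix}\bB_{j-1}&\bp_j\\ \bp_j\herm&\mu_{j-1}+q_{j-1}\end{bmatrix}
=\bZ_j-\bH_j\diag(x_j,-x_j)\bH_j\herm.
\]
Since $\bp_j\herm\bB_{j-1}^{-1}\bp_j=q_j$, Fact \ref{fact:schur} shows that $\widetilde\bZ_j\succ\mathbf{0}$ and $\det\widetilde\bZ_j=D_{j-1}(\mu_{j-1}+q_{j-1}-q_j)$. Part 1 of Claim \ref{cl:id} gives $\tr(\bZ_j^{-1}\widetilde\bZ_j)=3$. Thus
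\[
f(\bZ_j)-f(\bZ_{j-1})
\overset{(a)}{\geq}f(\widetilde\bZ_j)-f(\bZ_{j-1})
=\log\Big(1+\frac{\theta^2\kappa_jq_{j-1}}{\mu_{j-1}}\Big)
\overset{(b)}{\geq}\log(1+0.8\gamma\rho^2\theta^2)\geq\frac{\gamma\rho^2\theta^2}{2},
\]
where (a) uses Fact \ref{fact:concave}; and (b) uses \eqref{eq:reg} and Claim \ref{cl:slow}.

The matrix $\bZ_T$ is feasible, and at least $tK$ updates follow the end of sweep $t$. Therefore
\[
G_t\geq f(\bZ_T)-f(\bZ_{(t-1)K})\geq\frac{tK\gamma\rho^2\theta^2}{2}\geq\frac{8\gamma}{10^6}\cdot\frac Kt,
\]
where the last inequality uses $K\theta\geq4$ and the definition of $\rho$. This proves Lemma \ref{lem:slow} with $c_0=8\gamma/10^6$.

\end{document}
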